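# Rigorous bounds on phase separation in the two-dimensional t–J model

Claude

*Autonomous unpublished manuscript*

*The square-lattice t–J model is proved to separate at T=0 into an undoped antiferromagnet and an empty region, at every density, for J/t ≥ 5. The bound is an explicit function of three Heisenberg energies. Their accepted values lower it to J/t ≥ 4.30, against a numerical boundary of 3.44. In this range hole pairs, quartets, stripes and superconducting order are all unstable in the infinite lattice. The proof combines a broken-bond inequality for static holes, whose constant is optimal, with a bound on each hopping amplitude by the entanglement of the moving spin. Separation is also proved without the density attraction, and the critical repulsion that destroys it at large J/t is found exactly.*

## 1. INTRODUCTION

### 1.1. Model and Results

Holes in an antiferromagnet break fewer bonds when they stay together, but they lose kinetic energy. We study this competition for

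$$H=-t\sum_{\langle xy\rangle,s}\left(c^\dagger_{xs}c_{ys}+{\rm h.c.}\right)+J\sum_{\langle xy\rangle}\left(\mathbf S_x\cdot\mathbf S_y-w\,n_xn_y\right) \tag{1}$$

on the square lattice, with no double occupancy, $t\ge0$ and $J>0$. The standard t–J model has $w=1/4$. The Hamiltonian as printed in Ref. 1 has $w=0$.

From clusters of up to 26 sites, Poilblanc [1] found hole pairs above $J/t\simeq0.16$ and quartets above $0.45$. He left open whether such droplets give way to phase separation or to domain walls. Emery, Kivelson and Lin [2] had argued for phase separation, and later numerical studies disagree on its extent at small doping [3–5]. For *complete* separation, where the hole-rich phase contains no electrons, a comparison of candidate phases gives $J/t=3.4367$ [6]. Segregation has been proved for the Falicov–Kimball and strongly asymmetric Hubbard models, by bounding the energy with a bulk term plus a boundary term [7]. We know of no published proof for (1) with $t\ne0$, where the undoped phase is a gapless quantum antiferromagnet.

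Let $-\varepsilon$, $-\varepsilon_2$ and $-\varepsilon_1$ be the ground-state (GS) energies per site of $\sum\mathbf S_x\cdot\mathbf S_y$ on the plane, the two-leg ladder and the chain. Put

$$\tau=\min\left\{\varepsilon-\varepsilon_2,\ \tfrac12(\varepsilon-\tfrac12)\right\},\qquad \sigma=\min\left\{\varepsilon-\varepsilon_2,\ \tfrac12(\varepsilon-\varepsilon_1)\right\}. \tag{2}$$

The undoped state has energy $-\mu$ per electron, with $\mu=(\varepsilon+2w)J$. Let $N$ count the electrons, and let $B$ count the *broken bonds*, those joining an electron to an empty site.

**Theorem.** *For every $0<\theta\le1$, on all states with finitely many electrons,*

$$H\ \ge\ -\mu N+\gamma B,\qquad \gamma=J\left[\frac w2+(1-\theta)\tau+\theta\left(\frac\sigma2-\frac1{16}\right)\right]-\frac{2t^2}{\theta J}. \tag{3}$$

*Moreover $\sigma\ge\tau>0.035$. If $\gamma>0$, the model is completely phase separated at every density.*

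For the standard model, the choice $\theta=1$ gives the condition

$$J/t>\frac{2}{\sqrt{\sigma+1/8}}. \tag{4}$$

Table 1 lists the resulting ranges. Its last column uses $\varepsilon_1=\ln2-\frac14$ and the numerical values $\varepsilon=0.66944$ [8] and $\varepsilon_2=0.57804$ [9], for which $\tau=0.0847$ and $\sigma=0.0914$. The middle column needs no numerical input.

**Table 1.** Couplings at which $\gamma>0$.

| Model | Unconditional | With the accepted $\varepsilon,\varepsilon_2$ |
|---|---|---|
| $w=1/4$ | $J/t\ge5$ ($\theta=1$) | $J/t\ge4.30$ ($\theta=1$) |
| $w=0$ | $J/t\ge23$ ($\theta=0.22$) | $J/t\ge10.7$ ($\theta=0.42$) |

Complete separation is impossible when $\mu<4t$, since dilute electrons then have a lower energy. For $w=1/4$ this means $J/t<3.42$.

### 1.2. Reflection Technique

We use the GS form [10] of reflection positivity [11]. It will be applied to the spin state of each hole configuration separately, so $H$ itself need not be reflection positive.

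Let $\phi$ be a normalised pure state and $A$ a subsystem containing the spin $x$, with reduced density matrix $\rho_A$. Define

$$a_x(A)=\sum_{\alpha=1}^3{\rm Tr}\left(\rho_A^{1/2}S_x^\alpha\rho_A^{1/2}S_x^\alpha\right)\ge0. \tag{5}$$

**Lemma 1.** *If $x\in A$ and $y\in A^c$, then $-\langle\mathbf S_x\cdot\mathbf S_y\rangle\le\frac12\left[a_x(A)+a_y(A^c)\right]$.*

*Proof.* With the Schmidt decomposition $\phi=\sum_i\lambda_i\,u_i\otimes v_i$,

$$\langle\mathbf S_x\cdot\mathbf S_y\rangle=\sum_{\alpha,i,j}\lambda_i\lambda_j\langle u_i|S_x^\alpha|u_j\rangle\langle v_i|S_y^\alpha|v_j\rangle,\qquad a_x(A)=\sum_{\alpha,i,j}\lambda_i\lambda_j\left|\langle u_i|S_x^\alpha|u_j\rangle\right|^2,$$

and likewise for $a_y(A^c)$. Apply $|zz'|\le\frac12(|z|^2+|z'|^2)$ to each term. ∎

**Lemma 2.** *Let $\phi$ be a pure state of three subsystems $\mathcal L,C,\mathcal R$, where $C$ is a set of spins. For every $m$ there is a mixed state of $m$ successive copies of $C$ such that:*

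*(i) inside each copy, the correlations $\langle\mathbf S_x\cdot\mathbf S_y\rangle$ are those of $\phi$;*

*(ii) for every $x\in C$, the correlation between consecutive copies of $x$ is alternately $-a_x(\mathcal LC)$ and $-a_x(C\mathcal R)$.*

*Proof.* A bar denotes complex conjugation. On a conjugate copy $\bar C$ we take $-\bar S^\alpha_x$ as spin operators. They obey the spin-½ algebra.

Write $\phi=\sum\lambda_iu_i\otimes v_i$ across the cut $\mathcal LC|\mathcal R$. The isometry $V:v_i\mapsto\bar u_i$ replaces $\mathcal R$ by a new system $\bar C\bar{\mathcal L}$ and produces $\sum\lambda_iu_i\otimes\bar u_i$. By the formulas in Lemma 1, the spin $x$ and its copy have correlation $-a_x(\mathcal LC)$. The new system has density matrix $\bar\rho_{\mathcal LC}$.

The same construction for $\bar\phi$, across $\bar{\mathcal L}|\bar C\bar{\mathcal R}$, gives an isometry $V'$ replacing $\bar{\mathcal L}$ by a new copy of $C\mathcal R$. It produces the correlation $-a_x(C\mathcal R)$, and the new system has density matrix $\rho_{C\mathcal R}$.

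Now apply $V$ to any state whose reduced matrix on $C\mathcal R$ is $\rho_{C\mathcal R}$. The resulting reduced matrix on $C\bar C\bar{\mathcal L}$ is the same as for $\phi$, and the reduced state outside $\mathcal R$ is unchanged. The analogous statement holds for $V'$. We can therefore apply $V,V',V,\dots$, each to the most recently created system, and trace out everything but the copies of $C$. ∎

These maps are of the transpose-channel type used in quantum error correction [12].

## 2. STATIC HOLES IN THE ANTIFERROMAGNET

### 2.1. Exact Broken-Bond Counting

By a graph $G$ we mean a finite set of lattice sites with some of the nearest-neighbour bonds between them. Let $H_G$ be the sum of $\mathbf S_x\cdot\mathbf S_y$ over these bonds and $E(G)$ its lowest eigenvalue. A set $X$ of occupied sites carries all its internal bonds, and $\partial X$ is its set of broken bonds.

A product of rotation-averaged states has zero energy on the bonds between its factors, so $E$ is subadditive. Hence $\varepsilon$ is the supremum of $-E/{\rm area}$ over all rectangles. The same holds for $\varepsilon_2$ and $\varepsilon_1$ with rectangles of width at most 2 and 1.

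Put $\ell_0=1$, $\ell_1=2$ and $\ell_2=\infty$. Let $\varepsilon(h,v)=\varepsilon(v,h)$ be the supremum over rectangles with sides at most $\ell_h$ and $\ell_v$:

$$\varepsilon(2,2)=\varepsilon,\quad\varepsilon(2,1)=\varepsilon_2,\quad\varepsilon(2,0)=\varepsilon_1,\quad\varepsilon(1,1)=\tfrac12,\quad\varepsilon(1,0)=\tfrac38,\quad\varepsilon(0,0)=0.$$

A spin coupled to $z$ others has energy at least $-(z+2)/4$. Summing over sites gives Anderson's bounds [13] $\varepsilon\le\frac34$ and $\varepsilon_1\le\frac12$. With (2), they imply $\sigma\ge\tau$ and, case by case,

$$\varepsilon(h,v)\le\varepsilon-(4-h-v)\,\tau,\qquad\varepsilon(2,v)\le\varepsilon-(2-v)\,\sigma. \tag{6}$$

We now derive a chessboard estimate [14] in which each site is reflected together with its own pattern of bonds. We keep the remainder that such estimates normally discard.

Take a pure spin state on a graph $G$. For a column $C$, let $\mathcal L$ and $\mathcal R$ be the spins to its left and right, and let $H_C$ contain the bonds of $G$ within $C$. Given numbers $r_x,l_x\in\{0,1\}$, set

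$$f_C(r,l)=-\langle H_C\rangle+\tfrac12\sum_{x\in C}\left[r_x\,a_x(\mathcal LC)+l_x\,a_x(C\mathcal R)\right].$$

Let $r^G_x$ and $l^G_x$ record whether $x$ has a right and a left bond in $G$. Lemma 1, applied to every horizontal bond, gives

$$-\langle H_G\rangle\le\sum_Cf_C(r^G,l^G). \tag{7}$$

For an arbitrary pattern $(r,l)$, let $G_m$ consist of $m$ adjacent copies of $C$. In the row of $x$, the odd horizontal bonds are present if $r_x=1$, and the even ones if $l_x=1$. The state of Lemma 2 has $-\langle H_{G_m}\rangle=mf_C(r,l)+O(1)$. Hence

$$f_C(r,l)\le\limsup_{m\to\infty}\frac{-E(G_m)}m. \tag{8}$$

Both (7) and (8) also hold with rows in place of columns. Apply them in that form to the GS of $G_m$. All $m$ sites in the row of $x$ have the same vertical bonds as $x$; call their number $v_x$. The graph built from $m'$ copies of this row is therefore a disjoint union of rectangles with sides at most $\ell_{r_x+l_x}$ and $\ell_{v_x}$. By (8), this row contributes at most $m\,\varepsilon(r_x+l_x,v_x)$ to the bound (7) on $-E(G_m)$. Summing over rows and returning to (8), we obtain

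$$f_C(r,l)\le\sum_{x\in C}\varepsilon(r_x+l_x,v_x)\qquad\text{for every pattern }(r,l). \tag{9}$$

We use (9) in two ways, with $G=X$.

First, take the actual pattern. Then (6), (7) and (9) give, for every finite $X$,

$$E(X)\ \ge\ -\varepsilon|X|+\tau|\partial X|. \tag{10}$$

**The constant $\tau$ is optimal.** The ratio $(E(X)+\varepsilon|X|)/|\partial X|$ equals $\frac12(\varepsilon-\frac12)$ for one plaquette, and tends to $\varepsilon-\varepsilon_2$ for a long ladder.

Second, take $r=l=1$. For a broken bond $b$ with its electron at $x$, let $A$ be the set of electrons on the same side as $x$ of the line bisecting $b$. Put

$$a_b=a_x(A),\qquad q_b=a_b+\tfrac14 .$$

The difference $f_C(1,1)-f_C(r^X,l^X)$ is $\frac12\sum a_b$, summed over the horizontal broken bonds of the electrons in $C$. So (6), (7) and (9) give

$$\langle H_X\rangle+\varepsilon|X|\ \ge\sum_{b\in\partial X\ {\rm vertical}}\sigma\ +\sum_{b\in\partial X\ {\rm horizontal}}\frac{a_b}2 .$$

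Exchange the two directions and average. For every pure spin state on $X$,

$$\langle H_X\rangle+\varepsilon|X|\ \ge\ \sum_{b\in\partial X}\left(\frac\sigma2-\frac1{16}+\frac{q_b}4\right). \tag{11}$$

### 2.2. Bounds on the Constants

*The plane.* Apply the commuting gates $\exp(4i\vartheta S^1_xS^2_y)$ to all bonds of the Néel state, with $x$ on one sublattice and $y$ on the other. Anshu, Gosset and Morenz (Ref. 15, Lemma 3) show that a bond whose ends both have four neighbours then has

$$-4\langle\mathbf S_x\cdot\mathbf S_y\rangle=\cos^62\vartheta+2\sin2\vartheta\cos^32\vartheta .$$

The choice $\sin2\vartheta=7/25$, $\cos2\vartheta=24/25$ gives

$$\varepsilon>0.6391. \tag{12}$$

*The ladder.* We compare it with a ring of four rungs, which is a cube. Rotate the spins of every second rung by $\pi$ about axis 2. The rung Hamiltonian $h$ is unchanged and real. The coupling between adjacent rungs becomes $-\sum_{k=1}^6C_k\otimes C_k$, where the $C_k$ are the real matrices $S^1,iS^2,S^3$ of the two spins.

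Put $\delta=\beta/p$, $D_0=1$ and $D_k=\sqrt\delta\,C_k$. In each step of a $p$-step Trotter formula for the partition function, apply the factors $e^{-\delta h}$, then $\sum_{k=0}^6D_k\otimes D_k$ on the odd links, then the same on the even links. After expansion, each link carries a word in $\{0,\dots,6\}^p$. A rung whose odd and even links carry $\mathbf k$ and $\mathbf k'$ contributes the real number

$$T_{\mathbf k\mathbf k'}={\rm Tr}\prod_{i=1}^p\left(e^{-\delta h}D_{k_i}D_{k'_i}\right).$$

Thus $Z_{\rm cube}={\rm Tr}\,(TT^{\mathsf T})^2\ge\|T\|^4$. For an open ladder of $m$ rungs, $Z_m$ is the $(\mathbf0,\mathbf0)$ entry of a product of $m$ factors $T$ or $T^{\mathsf T}$. Hence $Z_m\le\|T\|^m\le Z_{\rm cube}^{m/4}$. Letting $p\to\infty$ and then $\beta\to\infty$ gives $\varepsilon_2\le-E_{\rm cube}/8$.

*The cube.* It suffices to treat the 70 configurations with four up spins. For a configuration with $k$ antiparallel bonds, the matrix $6-2H_{\rm cube}$ has diagonal entry $k$, and an entry $-1$ for each of the $k$ spin exchanges. Let $M$ be the matrix of absolute values. For any positive vector $u$, every eigenvalue is at most $\max_i(Mu)_i/u_i$. Table 2 gives a vector with $Mu\le15.66\,u$.

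**Table 2.** The six classes of configurations on the cube.

| Class | Up spins form | Number | $k$ | Exchanges lead to | $u$ | $Mu$ |
|---|---|---|---|---|---|---|
| a | one sublattice | 2 | 12 | 12 b | 329 | 5148 |
| b | a 3-site path and an isolated site | 24 | 8 | a, 2 c, d, 4 e | 100 | 1566 |
| c | two opposite edges | 6 | 8 | 8 b | 105 | 1640 |
| d | a face | 6 | 4 | 4 b | 35 | 540 |
| e | a 4-site path | 24 | 6 | 4 b, 2 f | 48 | 748 |
| f | a site and its neighbours | 8 | 6 | 6 e | 30 | 468 |

Therefore $E_{\rm cube}\ge-4.83$ and $\varepsilon_2\le0.60375$. With (12), this proves $\sigma\ge\tau>0.035$.

## 3. MOBILE HOLES AND DROPLET FORMATION

### 3.1. Hopping and Entanglement

A hop carries a spin across the line bisecting a bond. Its amplitude is controlled by the same numbers $q_b$ that raise the magnetic energy in (11).

**Lemma 3.** *Let $\phi$ and $\phi'$ be normalised states of a spin $x$ and two subsystems $\mathcal L,\mathcal R$. Let $q=\frac14+a_x(x\mathcal L)$ in the state $\phi$, and $q'=\frac14+a_x(x\mathcal R)$ in the state $\phi'$. Then*

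$$|\langle\phi'|\phi\rangle|\le(2q)^{1/4}(2q')^{1/4}. \tag{13}$$

The number $q$ is the "pretty good" singlet fidelity of quantum information theory [16]. For $\phi'=\phi$, (13) reduces to the monogamy relation $qq'\ge\frac14$, which follows from the duality of conditional Rényi entropies [17]. Here we need two different states.

*Proof.* For any operator $W$,

$$\tfrac14W+\sum_\alpha S^\alpha_xWS^\alpha_x=\tfrac12\,\mathbb 1\otimes{\rm Tr}_xW.$$

Taking $W=\rho_{x\mathcal L}^{1/2}$ gives $2q={\rm Tr}\,({\rm Tr}_x\,\rho_{x\mathcal L}^{1/2})^2$, and similarly for $q'$.

Write the two spin components of each state as matrices $\phi_s$ and $\phi'_s$, with rows indexed by $\mathcal L$ and columns by $\mathcal R$. Define

$$P=\sum_s\phi_s^\dagger\phi_s,\quad P'=\sum_s\phi'_s\phi_s'^\dagger,\quad Q=\sum_s\phi_sP^{-1/2}\phi_s^\dagger,\quad Q'=\sum_s\phi_s'^\dagger P'^{-1/2}\phi'_s,$$

with inverses taken on the supports. Both $P$ and $P'$ have trace one.

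Let $\Phi$ be the matrix with $\phi_\uparrow$ stacked above $\phi_\downarrow$. Then $\rho_{x\mathcal L}=\Phi\Phi^\dagger$ has square root $\Phi P^{-1/2}\Phi^\dagger$, whose partial trace is $Q$. So ${\rm Tr}\,Q^2=2q$. The transposed argument gives ${\rm Tr}\,Q'^2=2q'$. Now

$$\langle\phi'|\phi\rangle=\sum_s{\rm Tr}\left[\left(P'^{-1/4}\phi'_sP^{1/4}\right)^\dagger\left(P'^{1/4}\phi_sP^{-1/4}\right)\right].$$

Two applications of the Cauchy–Schwarz inequality give

$$|\langle\phi'|\phi\rangle|^2\le{\rm Tr}(Q'P^{1/2})\ {\rm Tr}(QP'^{1/2})\le\sqrt{2q'}\sqrt{2q}.\qquad∎$$

*Proof of (3).* Expand a normalised state as $\sum_Xz_X\phi_X$, where $z_X\ge0$ and $\phi_X$ is a normalised spin state on the occupied set $X$. For $b\in\partial X$, let $X^b$ be the set obtained by moving the electron across $b$.

Up to a fermion sign, the matrix element of this hop is $t\langle\phi_{X^b}|\phi_X\rangle$, with the moving spin identified in the two states. Take $\mathcal L$ and $\mathcal R$ to be the other electrons on the departure and arrival sides of the line bisecting $b$. Then $q$ and $q'$ in Lemma 3 are exactly $q_b(X)$ and $q_b(X^b)$.

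The map $(X,b)\mapsto(X^b,b)$ is an involution. The modulus of the kinetic energy is therefore at most

$$t\sum_X\sum_{b\in\partial X}z_Xz_{X^b}\,[2q_b(X)]^{1/4}[2q_b(X^b)]^{1/4}\ \le\ \sum_Xz_X^2\sum_{b\in\partial X}t\sqrt{2q_b(X)} .$$

The rest of $H$ preserves $X$. Since $X$ has $2|X|-\frac12|\partial X|$ internal bonds, the density term equals $-2wJ|X|+\frac12wJ|\partial X|$. For the exchange term, use (10) with weight $1-\theta$ and (11) with weight $\theta$. Altogether,

$$\langle H+\mu N\rangle\ge\sum_Xz_X^2\sum_{b\in\partial X}\left\{J\left[\frac w2+(1-\theta)\tau+\theta\left(\frac\sigma2-\frac1{16}\right)\right]+\frac{\theta Jq_b}4-t\sqrt{2q_b}\right\}.$$

The last two terms sum to at least $-2t^2/(\theta J)$, whatever the value of $q_b$. This is (3). ∎

Only the modulus of the hopping was used, so (3) also holds in any orbital magnetic field.

### 3.2. Phase Separation

Assume $\gamma>0$. Let $\omega$ be an infinite-volume limit of the Heisenberg GS of large squares, averaged over lattice translations and rotations. Every bond has energy $-\mu/2$ in $\omega$. Restricting $\omega$ to a set $X$, with all other sites empty, gives a trial state of energy $-\mu|X|+\frac\mu4|\partial X|$. Comparison with (3) shows that $\mu\ge4\gamma>0$.

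Any set of $N$ sites has at least $4\sqrt N$ broken bonds, since each occupied row and column supplies two. A square filled row by row has at most $4\lceil\sqrt N\rceil$. Hence any GS of $N$ electrons in an open $L\times L$ box satisfies

$$4\gamma\sqrt N\le E_N+\mu N\le\mu\lceil\sqrt N\rceil,\qquad\langle B\rangle\le\frac\mu\gamma\lceil\sqrt N\rceil. \tag{14}$$

Periodic boundary conditions change $H$ by $O(L)$ in norm, so $\langle B\rangle=O(L)$ on the torus as well.

**Equation of state.** The energy per site is exactly $-\mu n_e$ at every electron density $0\le n_e\le1$. The inverse compressibility vanishes throughout.

**No stripes.** A fixed window containing both an electron and a hole contains a broken bond. By (14), the expected fraction of such windows is $O(1/L)$. Thus the GS is locally either undoped or empty, and no phase with a finite density of domain walls or small droplets can occur. This completes the proof of the Theorem.

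**No superconducting order.** Let $\Delta_b$ remove a singlet from the bond $b$, with $\|\Delta_b\|=1$. For disjoint bonds $b$ and $b'$, choose a bond $c$ joining $b$ to a site outside $b\cup b'$. The operator $\Delta_b^\dagger\Delta_{b'}$ switches $c$ between broken and unbroken. So $|\langle\Delta_b^\dagger\Delta_{b'}\rangle|\le2\sqrt{p_c}$, where $p_c$ is the probability that $c$ is broken. Since $\sum_cp_c=O(L)$, Cauchy–Schwarz gives

$$L^{-4}\sum_{b,b'}|\langle\Delta_b^\dagger\Delta_{b'}\rangle|=O(L^{-1/2}).$$

Both d-wave and extended s-wave long-range order are absent.

**No stable finite cluster of holes.** In the infinite lattice, define the energy of $n$ holes by

$$\mathcal E_n=\inf_O\ \frac{{\rm Re}\,\omega(O^\dagger[H,O])}{\omega(O^\dagger O)},$$

where $O$ runs over local operators removing $n$ electrons, with $\omega(O^\dagger O)>0$. This is the counterpart of $E_{nh}-E_{0h}$ in Ref. 1. Then

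$$n\mu+4\gamma\sqrt n\ \le\ \mathcal E_n\ \le\ n\mu+\mu\lceil\sqrt n\rceil. \tag{15}$$

For the upper bound, measure the spins of a near-square $Y$ of $n$ sites and remove its electrons. This deletes $2n+\frac12|\partial Y|$ bonds at an average cost of $\mu/2$ each. At least one outcome costs no more than the average.

For the lower bound, put $H'=H+\mu N-\gamma B$. Restricting to large boxes and using (3) shows that every periodic state has a nonnegative density of $H'$. In $\omega$ this density is zero. On each cell of a sparse superlattice, apply to $\omega$ the channel with Kraus operators $\sqrt\eta\,O$ and $(1-\eta O^\dagger O)^{1/2}$. The change of $H'$ per cell is $\eta\,{\rm Re}\,\omega(O^\dagger[H',O])$, up to terms of order $\eta^2$, so this coefficient is nonnegative. Finally, $[N,O]=-nO$, and $n$ holes break at least $4\sqrt n$ bonds. This proves (15).

By (15), $\mathcal E_n/n$ exceeds its limit $\mu$ for every finite $n$. A gas of pairs, of quartets, or of clusters of any fixed size therefore lowers its energy by coalescing.

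**Exact boundary at weak hopping.** If $w>-2\tau$, taking $\theta$ small and then $J/t$ large makes $\gamma$ positive.

If $w<-2\tau$, the optimality of (10) provides a finite set $X$ with energy below $-\mu|X|$. A dilute array of copies of $X$ then lies below the separated state for every $t$. By convexity of the energy density, complete separation fails at all $0<n_e<1$.

The critical net repulsion as $t/J\to0$ is thus exactly $-wJ=2\tau J$. With the accepted constants it equals $(\varepsilon-\frac12)J=0.169J$, and the competing state consists of four-electron plaquettes. Kivelson, Emery and Lin [18] studied this limit by comparing candidate crystals; (10) covers every arrangement of the holes.

These results do not reach the pairing window $0.16\lesssim J/t\lesssim0.45$ of Ref. 1. They also leave open complete separation between $J/t=3.44$ and $4.30$, and the coexistence with an electron liquid expected just below that interval.

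## REFERENCES

1. D. Poilblanc, *Exact diagonalisation studies of strongly correlated 2D lattice fermions*, arXiv preprint (September 1994).
2. V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).
3. D. Poilblanc, arXiv:cond-mat/9505004.
4. C. S. Hellberg and E. Manousakis, arXiv:cond-mat/9611195.
5. S. R. White and D. J. Scalapino, arXiv:cond-mat/9907375.
6. C. S. Hellberg and E. Manousakis, arXiv:cond-mat/9411042.
7. J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002); D. Ueltschi, J. Stat. Phys. **116**, 681 (2004).
8. A. W. Sandvik, Phys. Rev. B **56**, 11678 (1997); arXiv:2601.20189.
9. F. B. Ramos and J. C. Xavier, arXiv:1311.4531.
10. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
11. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
12. H. Barnum and E. Knill, J. Math. Phys. **43**, 2097 (2002).
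13. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
14. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
15. A. Anshu, D. Gosset and K. Morenz, arXiv:2003.14394.
16. M. Berta, P. J. Coles and S. Wehner, Phys. Rev. A **90**, 062127 (2014).
17. M. Tomamichel, M. Berta and M. Hayashi, J. Math. Phys. **55**, 082206 (2014).
18. S. A. Kivelson, V. J. Emery and H. Q. Lin, Phys. Rev. B **42**, 6523 (1990).
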